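\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,a4wide,mathptmx,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\im}{\operatorname{i}}
\newcommand{\ang}[1]{\langle#1\rangle}
\newcommand{\dual}[2]{\langle\,#1,\,#2\,\rangle}
\newcommand{\nrm}[2]{\|#1\|_{#2}}
\newcommand{\OP}{\operatorname{OP}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
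\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Optimal spectral support rules]{Optimal spectral support rules\\ for type 1,1-operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pseudo-differential operators, type $1,1$, spectral support rule,
vanishing frequency modulation, quasi-analytic weights, superoscillations}

\begin{document}
\begin{abstract}
Johnsen proved the spectral support rule for pseudo-differential operators of
type $1,1$ under the hypothesis that the limit defining the operator exists
in $\cS'$, and suggested that it should be enough for the limit to be
temperate. This conjecture is disproved by a smooth counter-example. A rule
free of the hypothesis is then established. In it the closure of the
transported spectrum is replaced by a hull with respect to Paley--Wiener
functions, and this is best possible for every closed set. The original
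conclusion is shown to persist when the approximants are bounded by a
non-quasi-analytic weight, and to fail for every quasi-analytic one. For
arguments of exponential growth the set that the spectrum can fill is
determined exactly, together with the sharp bound for its distance to the
transported spectrum.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the location of the frequencies of $a(x,D)u$ when
the symbol is of type $1,1$. Thus $a\in S^d_{1,1}(\Rn\times\Rn)$ for some
$d\in\R$, which means that
\begin{equation}
 |D^\alpha_\eta D^\beta_x a(x,\eta)|\le
 C_{\alpha,\beta}(1+|\eta|)^{d-|\alpha|+|\beta|}.
\end{equation}
In general $A=a(x,D)$ has no continuous extension from $\cS(\Rn)$ to
$\cS'(\Rn)$. J.~Johnsen \cite{J08} defined it on a subspace of $\cS'(\Rn)$ by
\emph{vanishing frequency modulation}, as follows. A modulation function is a
$\psi\in C_0^\infty(\Rn)$ equal to $1$ near $0$. It gives rise to the operators
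\begin{equation}\label{Am-eq}
 A_m=A_m^\psi=\OP\bigl(\psi(2^{-m}D_x)a(x,\eta)\,\psi(2^{-m}\eta)\bigr),
 \qquad m\ge0,
\end{equation}
which have symbols in $S^{-\infty}$ and therefore act on $\cS'$. The domain
$D(A)$ consists of the $u\in\cS'$ for which $A^\psi_mu$ converges in
$\cD'(\Rn)$ to the same limit for all $\psi$, and this limit is $Au$.

Besides the definition, the principal result of \cite{J08} is the
\emph{spectral support rule}. With $\hat a(\xi,\eta)=\cF_{x\to\xi}a(x,\eta)$, let
\begin{equation}\label{Xi-eq}
 \Gamma=\{\,(\xi,\eta)\in\supp\hat a\mid\eta\in\supp\hat u\,\},\qquad
 \Xi=\{\,\xi+\eta\mid(\xi,\eta)\in\Gamma\,\}.
\end{equation}
According to \cite[Thm.~8.4]{J08} one has
\begin{equation}\label{rule-eq}
 \supp\cF(Au)\subset\overline\Xi
\end{equation}
for those $u\in D(A)$ which for some $\psi$ satisfy the extra condition
\begin{equation}\label{S'-cnd}
 A_mu\to Au\quad\text{in the topology of }\cS'(\Rn).
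\end{equation}
The left-hand side of \eqref{rule-eq} makes sense as soon as $Au\in\cS'$, and at
the end of \cite[Sect.~8]{J08} it is put forward as a possible conjecture that
nothing more is needed. The aim here is to decide this, and to find the best
results that hold in the absence of \eqref{S'-cnd}.

The conjecture is false for all $n$ and $d$. For Ching's operator there is even
a $u\in C^\infty\cap\cS'$ such that $\Xi$ lies in the closed unit ball whereas
$Au=e^{2\im\theta\cdot x}$ with $|\theta|=1$; cf.\ Example~\ref{cex-exmp}.
There are, however, three substitutes, each of which is sharp.

The first one requires no hypothesis. For $F\subset\Rn$ define the
\emph{Paley--Wiener hull}
\begin{equation}\label{hull-eq}
 \hull(F)=\{\,\zeta\in\Rn\mid \hat\varphi(\zeta)=0
 \text{ for every $\varphi\in C_0^\infty(\Rn)$ with $\hat\varphi=0$ on $F$}\,\},
\end{equation}
and for $0<\varepsilon<1$ single out the part of $\Xi$ that comes from a thin
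neighbourhood of the twisted diagonal $\xi+\eta=0$,
\begin{equation}
 \Xi_\varepsilon=\{\,\xi+\eta\mid(\xi,\eta)\in\Gamma,\
 1+|\xi+\eta|\le\varepsilon|\eta|^\varepsilon\,\}.
\end{equation}
Then every $u\in D(A)$ with $Au\in\cS'$ fulfils (cf.\ Theorem~\ref{hull-thm})
\begin{equation}\label{main-eq}
 \supp\cF(Au)\subset
 \overline\Xi\cup\bigcap_{0<\varepsilon<1}\hull(\Xi_\varepsilon)
 \subset\hull(\Xi).
\end{equation}
Moreover, for \emph{every} closed set $F$ there is a $u$ in the domain of
Ching's operator with $\overline\Xi=F$ and $\supp\cF(Au)=\hull(F)$. Hence the
conjecture is true precisely for the sets $F$ that equal their hull. For $n=1$
these are $\R$ and the discrete sets of finite Beurling--Malliavin density.

Secondly, \eqref{rule-eq} itself holds under a much weaker condition than
\eqref{S'-cnd}. It is enough that the mollified approximants $\varphi*A_mu$ are
$O(e^{\omega(|x|)})$, uniformly along a subsequence, for a non-decreasing
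$\omega$ with
\begin{equation}\label{nqa-cnd}
 \int_1^\infty\frac{\omega(t)}{t^2}\,dt<\infty .
\end{equation}
When the integral diverges, not even uniform convergence of
$e^{-\omega(|x|)}A_mu$ implies \eqref{rule-eq}, although $u\in H^d$ and
$Au\in\cS$. This is Theorem~\ref{weight-thm}, which contains the rule in
\cite[Thm.~8.4]{J08}.

Thirdly, one may prefer a hypothesis on $u$ alone. Let $s_0<d<s_1$ and write
$d=\lambda s_0+(1-\lambda)s_1$. Suppose that the local H\"older--Zygmund norms of
$u$ of order $s_0$ grow polynomially, as they always do for some $s_0$, and that
those of order $s_1$ are $O(e^{\kappa|x|})$. If $Au\in\cS'$, then
\begin{equation}\label{radius-eq}
 \dist(\zeta,\Xi)\le\frac{2\kappa}{\pi}\log\cot\frac{\pi\lambda}{4}
 \quad\text{for all }\zeta\in\supp\cF(Au).
\end{equation}
The bound is attained in every dimension. More precisely,
Theorem~\ref{exp-thm} gives for each $\overline\Xi$ the largest set that
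$\supp\cF(Au)$ can be. One consequence is that \eqref{rule-eq} is valid when $u$
is smooth and all its derivatives are $O(e^{\kappa|x|})$ for one $\kappa$.

\subsection{On earlier results}
Type $1,1$-operators were shown by C.~H.~Ching \cite{Chi72} to be unbounded on
$L_2$ in general. G.~Bourdaud \cite{Bou88} studied those whose adjoints are
again of type $1,1$, and L.~H\"ormander \cite{H88,H89} found that Sobolev
continuity is governed by the behaviour of $\hat a$ at the twisted diagonal.

The inclusion \eqref{rule-eq} was obtained for $\hat u\in\cE'$ in \cite{J05}.
In \cite{J08} it was proved for all $u\in\cS'$ when $a$ is of type $1,0$, and
under \eqref{S'-cnd} when $a$ is of type $1,1$. The later account
\cite[Thm.~B.1]{J16} retains \eqref{S'-cnd}, and this seems to be the strongest
version in the literature. In \cite{J16} it is also shown that $D(A)$ always
contains $C^\infty\cap\cS'$, and that $A$ is everywhere defined and continuous
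on $\cS'$ if it is bounded $H^{s+d}\to H^s$ for all $s\in\R$.

Several classical ideas from harmonic analysis enter below. That functions with
spectra in a fixed ball can converge locally to an exponential of higher
frequency is known as superoscillation; cf.\ \cite{ACS}. D.~G.~Lee \cite{Lee}
has applied this to a different question about pseudo-differential operators,
namely approximation by operators with band-limited symbols. The duality behind
\eqref{hull-eq} is that of the theory of mean-periodic functions \cite{Sch47}.
Condition \eqref{nqa-cnd} is the Beurling--Domar condition \cite{Dom56}, and the
two halves of Theorem~\ref{weight-thm} rest on the construction of A.~E.~Ingham
\cite{Ing34} and the uniqueness theorem of N.~Levinson \cite{Lev40}; see
\cite{BRS,DS} for results of this kind in several variables. Finally,
Section~\ref{exp-sect} is modelled on the two-constants theorem and its dual
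role in approximation of Bernstein--Walsh type.

\subsection{Remarks on the proofs}
Each $A_mu$ has its spectrum in $\overline\Xi$, so the question is how much of
this survives a passage to the limit in $\cD'$. The positive results use that the
differences $A_mu-A_{m-1}u$ have a polynomial growth in $x$ of an order
independent of $m$, and that their size at $x$ is controlled by the regularity
of $u$ near $x$. For the converse results it is shown that Ching's operator can
reproduce a very general series of band-limited functions, its partial sums
being essentially the $A_mu$. Sharpness thereby becomes a matter of
approximation, which is settled by the Hahn--Banach theorem.

Section~\ref{prep-sect} contains the estimates of the differences, and
Section~\ref{ching-sect} treats Ching's operator and the counter-example. The
three rules are proved, along with their sharpness, in
Sections~\ref{hull-sect}, \ref{weight-sect} and \ref{exp-sect}.

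\section{Notation and basic estimates}\label{prep-sect}

The conventions for distributions are those of \cite{H}; in particular
$\hat u(\xi)=\cF u(\xi)=\int e^{-\im x\cdot\xi}u(x)\,dx$. The spectrum of $u$ is
$\supp\hat u$, and $\ang x=(1+|x|^2)^{1/2}$. The norm in $L_p(\Rn)$ is written
$\nrm{\cdot}{p}$, while $c$ stands for constants that may change from line to
line. Results in \cite{J08} are quoted with the numbering of the arXiv version.

Let $1=\sum_{k\ge0}\Phi_k$ be a Littlewood--Paley partition with $\Phi_0$
supported where $|\eta|\le2$, and $\Phi_k$ where $2^{k-1}\le|\eta|\le2^{k+1}$ for
$k\ge1$. For $s\in\R$ the H\"older--Zygmund norm is
$\nrm{w}{C^s_*}=\sup_k2^{ks}\nrm{\Phi_k(D)w}{\infty}$. Fix
$\rho\in C_0^\infty(\Rn)$ with $\rho=1$ on the unit ball, let
$\rho_x=\rho(\cdot-x)$, and set
\begin{equation}
 \nrm{u}{s,x}=\nrm{\rho_xu}{C^s_*}\in[0,\infty].
\end{equation}
Up to constants, this majorises $|D^\alpha u(x)|$ for $|\alpha|<s$, and is
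majorised by the $C^k$-norm of $u$ on $x+\supp\rho$ for $k\ge s$.

If $|w(x)|\le\ang x^N$ for an integer $N\ge0$, then the formula
$\dual{\hat w}{v}=\int w\hat v\,dx$ gives
\begin{equation}\label{order-eq}
 |\dual{\hat w}{v}|\le c\sum_{|\alpha|\le N+n+1}\nrm{D^\alpha v}{1},
 \qquad v\in\cS,
\end{equation}
with $c$ depending only on $N$ and $n$. So $\hat w$ has order at most $N+n+1$.

In the next two lemmas $a\in S^d_{1,1}$ and $u\in\cS'$ are arbitrary, and
$B_m=A_m^\psi-A_m^{\psi'}$ for two modulation functions $\psi$, $\psi'$. The
choice $\psi'=\psi(2\,\cdot)$ gives $B_m=A_m-A_{m-1}$ for $m\ge1$.

\begin{lem}\label{spec-lem}
The spectrum of $A_mu$ is contained in $\overline\Xi$. If $\psi=\psi'=1$ on
$B(0,r)$, the spectrum of $B_mu$ is contained in the closure of
\begin{equation}
 \{\,\xi+\eta\mid(\xi,\eta)\in\Gamma,\ \max(|\xi|,|\eta|)\ge r2^m\,\}.
\end{equation}
\end{lem}
\begin{proof}
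The partially Fourier transformed symbol of $A_m$ is
$\psi(2^{-m}\xi)\psi(2^{-m}\eta)\hat a(\xi,\eta)$, and that of $B_m$ vanishes
where $\max(|\xi|,|\eta|)<r2^m$. Both operators are of type $1,0$, in which case
\eqref{rule-eq} holds for all $u\in\cS'$ by \cite[Thm.~8.2]{J08}.
\end{proof}

\begin{lem}\label{point-lem}
There is an integer $N\ge0$, depending only on $u$, such that
\begin{equation}\label{temp-eq}
 |A_0u(x)|+\nrm{u}{-N-n,x}\le c\ang x^N,
\end{equation}
and such that for every $s\in\R$, with $c$ independent of $m$ and $x$,
\begin{equation}\label{point-eq}
 |B_mu(x)|\le c\,2^{m(d-s)}\bigl(\nrm{u}{s,x}+\ang x^N\bigr).
\end{equation}
\end{lem}
\begin{proof}
Take $N$ so that
\begin{equation}\label{uN-eq}
 |\dual uv|\le c\sup\{\,\ang y^N|D^\beta v(y)|\mid y\in\Rn,\ |\beta|\le N\,\},
 \qquad v\in\cS.
\end{equation}
Inserting $v=\rho_x\cdot(\cF^{-1}\Phi_k)(z-\cdot)$ one gets
$\nrm{\Phi_k(D)(\rho_xu)}{\infty}\le c2^{k(N+n)}\ang x^N$. Moreover
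$A_0u(x)=\dual{u}{K(x,x-\cdot)}$ for functions $K(x,\cdot)$ that form a bounded
set in $\cS$. This proves \eqref{temp-eq}.

The symbol of $B_m$ is
\[
 b_m(x,\eta)=\bigl[(\psi-\psi')(2^{-m}D_x)a\bigr]\psi(2^{-m}\eta)
 +\bigl[\psi'(2^{-m}D_x)a\bigr](\psi-\psi')(2^{-m}\eta).
\]
It is supported where $\ang\eta\le c2^m$, and for every $L\in\R$ it satisfies
\begin{equation}\label{bm-eq}
 |D^\alpha_\eta b_m(x,\eta)|\le c_{\alpha,L}\,2^{m(d-L)}\ang\eta^{L-|\alpha|}.
\end{equation}
For the second term this is clear, since $\ang\eta$ is comparable to $2^m$ on
its support. In the first term one can for any $l\in\mathbb N$ write
$(\psi-\psi')(\xi)=|\xi|^{2l}\sigma(\xi)$ with $\sigma\in C_0^\infty$, whence
\[
 |(\psi-\psi')(2^{-m}D_x)D^\alpha_\eta a|
 =2^{-2lm}|\sigma(2^{-m}D_x)\Delta_x^lD^\alpha_\eta a|
 \le c2^{md}(2^{-m}\ang\eta)^{d+2l}\ang\eta^{-|\alpha|}.
\]
So \eqref{bm-eq} follows by taking $d+2l\ge L$.

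Now fix $L>s$ and split $u=\rho_xu+(1-\rho_x)u$. With
$K_m(x,z)=\cF^{-1}_{\eta\to z}b_m(x,\eta)$ one has
$B_mw(x)=\dual{w}{K_m(x,x-\cdot)}$ for $w\in\cS'$. Let
$\tilde\Phi_k=\Phi_{k-1}+\Phi_k+\Phi_{k+1}$, where $\Phi_{-1}=0$. The function
$\eta\mapsto b_m(x,2^k\eta)\tilde\Phi_k(2^k\eta)$ is supported where
$|\eta|\le4$, it vanishes for $k>m+c$, and by \eqref{bm-eq} each of its
derivatives is $O(2^{m(d-L)+kL})$. The same bound therefore holds for
$\nrm{\cF^{-1}(b_m(x,\cdot)\tilde\Phi_k)}{1}$. Since
$1=\sum\tilde\Phi_k\Phi_k$,
\[
 |B_m(\rho_xu)(x)|\le c\sum_{k\le m+c}2^{m(d-L)+k(L-s)}\nrm{u}{s,x}
 \le c2^{m(d-s)}\nrm{u}{s,x}.
\]
Furthermore, \eqref{bm-eq} gives
$|z^\alpha D_z^\beta K_m(x,z)|\le c2^{m(d-L)}$ for $|\alpha|>L+|\beta|+n$. Hence
$|D^\beta_zK_m(x,z)|\le c2^{m(d-L)}\ang z^{-N}$ for $|z|\ge1$. As
$\ang y\le2\ang x\ang{x-y}$, it follows from \eqref{uN-eq} with
$v=(1-\rho_x)K_m(x,x-\cdot)$ that
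$|B_m((1-\rho_x)u)(x)|\le c2^{m(d-L)}\ang x^N$.
\end{proof}

\section{Special properties of Ching's operator}\label{ching-sect}

Fix a unit vector $\theta\in\Rn$ and a function $\chi\in C_0^\infty(\Rn)$ that is
supported where $\frac34\le|\eta|\le\frac54$ and equals $1$ on
$B(\theta,\frac1{10})$. Ching's symbol of order $d$ is
\begin{equation}\label{ching-eq}
 a_\theta(x,\eta)=\sum_{j=1}^\infty2^{jd}e^{-\im2^j\theta\cdot x}\chi(2^{-j}\eta)
 \in S^d_{1,1}.
\end{equation}
In this section $A=a_\theta(x,D)$.

A sequence $(p_j)_{j\ge6}$ of bounded functions will be called
\emph{admissible} if the spectrum of $p_j$ lies in $\{|\zeta|\le j\}$ and
$\nrm{p_j}{\infty}\le c2^{jK}$ for some $c$, $K$. Associated with it is
\begin{equation}\label{u-eq}
 u=\sum_{j=6}^\infty u_j,\qquad u_j(x)=2^{-jd}e^{\im2^j\theta\cdot x}p_j(x).
\end{equation}
Since $j<2^j/10$ for $j\ge6$, the $u_j$ have their spectra in the disjoint balls
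$B(2^j\theta,2^j/10)$. Therefore the series converges in $\cS'$, and
$u\in H^d$ if $\sum\nrm{p_j}{2}^2<\infty$.

\begin{prop}\label{ching-prop}
Let $(p_j)$ be admissible and let $u$ be given by \eqref{u-eq}.
\begin{enumerate}
\item The set in \eqref{Xi-eq} is $\Xi=\bigcup_j\supp\hat p_j$.
\item If $p_j\to0$ locally uniformly, then $A_mu-\sum_{j\le m}p_j\to0$ locally
uniformly for every $\psi$; the same holds for uniform convergence. If in
addition $\sum p_j$ converges in $\cD'$, then $u\in D(A)$ and $Au=\sum p_j$.
\item If $|p_j(x)|\le c2^{j(d-s)}e^{\kappa|x|}$ for some $s\in\R$, $\kappa\ge0$,
then $\nrm{u}{s,x}\le c'e^{\kappa|x|}$.
\end{enumerate}
\end{prop}
\begin{proof}
The support of $\hat a_\theta$ is the union of the sets
$\{-2^j\theta\}\times2^j\supp\chi$, and $2^j\supp\chi$ meets $\supp\hat u$ in
$2^j\theta+\supp\hat p_j$ (not at all if $j<6$). This gives (i).

Because $\chi(2^{-l}D)u_j$ equals $u_j$ for $l=j$ and $0$ otherwise,
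\begin{equation}
 A_mu=\sum_j\psi(-2^{j-m}\theta)\,e^{-\im2^j\theta\cdot x}\,
 \psi(2^{-m}D)(e^{\im2^j\theta\cdot x}p_j).
\end{equation}
There is an $h$, depending only on $\psi$, such that the $j$th term equals $p_j$
for $j<m-h$ and $0$ for $j>m+h$. For $|j-m|\le h$ its modulus at $x$ is at most
\[
 c\int|\cF^{-1}\psi(y)|\,|p_j(x-2^{-m}y)|\,dy
 \le c\sup_{|z-x|\le1}|p_j(z)|+c2^{mK}\int_{|y|>2^m}|\cF^{-1}\psi(y)|\,dy.
\]
The last term tends to $0$ since $\cF^{-1}\psi\in\cS$, and (ii) follows.

Under the assumption in (iii), one has for $|j-k|\le2$
\[
 \nrm{\Phi_k(D)(\rho_xu_j)}{\infty}\le c\nrm{\rho_xu_j}{\infty}
 \le c2^{-ks}e^{\kappa|x|}.
\]
For $|j-k|>2$ the distance from $\supp\Phi_k$ to $\supp\hat u_j$ exceeds
$R=2^{\max(j,k)-2}$. Writing $\rho_x$ as a Fourier integral, one therefore gets
for every $L$
\[
 \nrm{\Phi_k(D)(\rho_xu_j)}{\infty}
 \le c\nrm{u_j}{\infty}\int_{|\xi|\ge R}|\hat\rho(\xi)|\,d\xi
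 \le c_L2^{-L\max(j,k)}.
\]
Summation over $j$, with $L>\max(s,0)$, yields (iii).
\end{proof}

This already disproves the conjecture.

\begin{exmp}\label{cex-exmp}
Truncate the binomial expansion of
$e^{2\im\theta\cdot x}=(1+(e^{\im\theta\cdot x/j}-1))^{2j}$ in the middle:
\begin{equation}
 f_j(x)=\sum_{k=0}^j\binom{2j}{k}(e^{\im\theta\cdot x/j}-1)^k .
\end{equation}
The spectrum of $f_j$ lies on the segment $[0,\theta]$, and $|f_j|\le9^j$. The
$k$th term of the expansion has modulus at most $(2|x|)^k/k!$, so
\begin{equation}
 |e^{2\im\theta\cdot x}-f_j(x)|\le\sum_{k>j}\frac{(2|x|)^k}{k!}
 \le R^{-j}e^{2R|x|}\quad\text{for every }R\ge1.
\end{equation}
Proposition~\ref{ching-prop} applies to $p_6=f_6$ and $p_j=f_j-f_{j-1}$, $j>6$.
It gives a $u\in D(A)$ with
\begin{equation}
 \Xi\subset[0,\theta],\qquad Au=e^{2\im\theta\cdot x},\qquad
 \supp\cF(Au)=\{2\theta\}.
\end{equation}
Taking $R=2^{s-d}$ in (iii), one finds
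$\nrm{u}{s,x}\le c_s\exp(2^{s-d+1}|x|)$ for all $s\ge d$. Thus $u$ is smooth,
and each of its derivatives grows at most exponentially.
\end{exmp}

Two devices will serve to produce admissible sequences. The first uses the
divergence of the harmonic series, as does the proof of unclosability in
\cite[Lem.~3.2]{J08}.

\begin{lem}\label{slow-lem}
Let $X$ be a vector space of bounded functions with compact spectra, equipped
with a norm $\|\cdot\|\ge\nrm{\cdot}{\infty}$, and let $f_0=0,f_1,f_2,\dots$
belong to $X$. Then there is an admissible sequence in $X$ with
$\|p_j\|\le1/j$ such that $\sum_{j\le m}p_j$ is a convex combination of
$f_{k(m)}$ and $f_{k(m)+1}$, where $k(m)\to\infty$.
\end{lem}
\begin{proof}
Suppose that the terms chosen so far have sum $f_k$. Add at least one zero
term, and so many that $\{|\zeta|\le j\}$ contains the spectrum of $f_{k+1}-f_k$
for all later $j$. Continue with finitely many terms $p_j=t_j(f_{k+1}-f_k)$, where
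$t_j\ge0$, $t_j\|f_{k+1}-f_k\|\le1/j$ and $\sum t_j=1$. This is possible because
$\sum1/j=\infty$. The sum is now $f_{k+1}$, and the step can be repeated.
\end{proof}

\begin{lem}\label{exact-lem}
Let $F\subset H$ be non-empty closed sets and $\nu$ a finite positive measure
with support $H$. Suppose that $(p_j)$ is admissible, with spectra in $F$, and
that $\sum p_j$ converges locally uniformly to
$\int e^{\im x\cdot\zeta}\,d\nu(\zeta)$. Then each $p_j$ can be changed by at most
$e^{-j^2}$ in $L_\infty$ so that the sequence stays admissible, the associated
$u$ is in $D(A)$, the function $Au$ is bounded and continuous, and
\begin{equation}
 \overline\Xi=F,\qquad\supp\cF(Au)=H.
\end{equation}
\end{lem}
\begin{proof}
Allowing repetitions, one can find a dense sequence $(\zeta_j)_{j\ge j_0}$ in
$F$ with $|\zeta_j|\le j$ and $j_0\ge6$. Add $c_je^{\im x\cdot\zeta_j}$ to $p_j$,
where $0<c_j\le e^{-j^2}$ is such that $\zeta_j$ belongs to the spectrum of the
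sum; this excludes at most one value of $c_j$. By Proposition~\ref{ching-prop},
$\overline\Xi=F$ and $\cF(Au)=(2\pi)^n(\nu+\sum c_j\delta_{\zeta_j})$. This is a
finite positive measure with support $H$.
\end{proof}

\section{The unconditional rule}\label{hull-sect}

The set $\hull(F)$ in \eqref{hull-eq} is closed, contains $F$ and increases with
$F$; and $\hull(\emptyset)=\emptyset$. It enters because \eqref{S'-cnd} can be
restored by convolution with suitable test functions, whether or not $Au$ is
temperate:

\begin{prop}\label{conv-prop}
Let $a\in S^d_{1,1}$, $u\in D(A)$ and $0<\varepsilon<1$, and let $N$ be as in
Lemma~\ref{point-lem}. If $\varphi\in C_0^\infty(\Rn)$ and
$D^\alpha\hat\varphi=0$ on $\Xi_\varepsilon$ for $|\alpha|\le N+n+1$, then
$\varphi*Au\in\cS'$ and $\varphi*A_mu\to\varphi*Au$ in $\cS'$. In particular the
spectrum of $\varphi*Au$ lies in $\overline\Xi$.
\end{prop}
\begin{proof}
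By Lemma~\ref{point-lem} the differences $w_m=A_mu-A_{m-1}u$ satisfy
\begin{equation}\label{wm-eq}
 |w_m(x)|\le c2^{m(d+N+n)}\ang x^N.
\end{equation}
Take $\sigma\in C_0^\infty(B(0,1))$ equal to $1$ near $0$, and set
$R_m=2^{\varepsilon m/2}$ and $w_m'=\sigma(D/R_m)w_m$.

Let $r$ be as in Lemma~\ref{spec-lem}. If $\max(|\xi|,|\eta|)\ge r2^m$ and
$|\xi+\eta|<R_m$, then $|\eta|\ge r2^m-R_m$. For all large $m$ this entails
\[
 1+|\xi+\eta|\le1+R_m\le\varepsilon|\eta|^\varepsilon .
\]
For such $m$ the spectrum of $w'_m$ is therefore a compact subset of
$\overline{\Xi_\varepsilon}$. Since $w_m'=O(\ang x^N)$, its Fourier transform has
order at most $N+n+1$ by \eqref{order-eq}. A distribution of compact support and
order at most $k$ annihilates every smooth function whose derivatives of order
$\le k$ vanish on the support \cite[Thm.~2.3.3]{H}. Consequently
$\hat\varphi\,\cF w_m'=0$, that is, $\varphi*w'_m=0$.

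For large $m$ one thus has $\varphi*w_m=\varphi_m*w_m$, where
$\hat\varphi_m=(1-\sigma(\cdot/R_m))\hat\varphi$. Every seminorm of $\varphi_m$
in $\cS$ is $O(R_m^{-L})$ for all $L$, so \eqref{wm-eq} gives
$|\varphi*w_m(x)|\le c2^{-m}\ang x^N$. Hence $\varphi*A_mu$ converges in $\cS'$.
The limit is $\varphi*Au$, because $A_mu\to Au$ in $\cD'$, and the last assertion
follows from Lemma~\ref{spec-lem}.
\end{proof}

\begin{thm}[The unconditional spectral support rule]\label{hull-thm}
If $a\in S^d_{1,1}(\Rn\times\Rn)$, $u\in D(A)$ and $Au\in\cS'(\Rn)$, then
\begin{equation}
 \supp\cF(Au)\subset
 \overline\Xi\cup\bigcap_{0<\varepsilon<1}\hull(\Xi_\varepsilon)
 \subset\hull(\Xi).
\end{equation}
Conversely, when $a=a_\theta$ there is for every closed set $F\subset\Rn$ a
$u\in D(A)$ such that $Au$ is bounded and continuous, $\overline\Xi=F$ and
$\supp\cF(Au)=\hull(F)$.
\end{thm}
\begin{proof}
Let $\zeta_0\notin\overline\Xi\cup\hull(\Xi_\varepsilon)$ for some $\varepsilon$.
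Then there is a $\varphi_0\in C_0^\infty$ with $\hat\varphi_0=0$ on
$\Xi_\varepsilon$ and $\hat\varphi_0(\zeta_0)\ne0$. Proposition~\ref{conv-prop}
applies to the convolution $\varphi$ of $N+n+2$ copies of $\varphi_0$, and shows
that $\hat\varphi\,\cF(Au)=0$ near $\zeta_0$. As $\hat\varphi(\zeta_0)\ne0$, also
$\cF(Au)$ vanishes near $\zeta_0$. The second inclusion is obvious.

In the converse one may assume $F\ne\emptyset$, since $u=0$ will do otherwise.
Choose a probability measure $\nu$ with support $H=\hull(F)$, set
$f(x)=\int e^{\im x\cdot\zeta}\,d\nu(\zeta)$, and let $X$ be the span of the
$e^{\im x\cdot\zeta}$ with $\zeta\in F$. Suppose that a measure $\mu$ of compact
support annihilates $X$, and let $G(\zeta)=\int e^{\im x\cdot\zeta}\,d\mu(x)$. For
every $v\in C_0^\infty$ the product $G\hat v$ is in $\cF C_0^\infty$ and
vanishes on $F$, hence on $H$. So $G=0$ on $H$, and $\int f\,d\mu=\int G\,d\nu=0$.

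By the Hahn--Banach theorem in the Fr\'echet space $C(\Rn)$, there are
$f_k\in X$ tending to $f$ locally uniformly. Lemma~\ref{slow-lem}, with the norm
of $L_\infty$, gives an admissible sequence in $X$ for which $\sum p_j=f$ locally
uniformly. It remains to apply Lemma~\ref{exact-lem}.
\end{proof}

In particular \eqref{rule-eq} holds whenever
$\hull(\Xi_\varepsilon)\subset\overline\Xi$ for some $\varepsilon$. If
$\hat u\in\cE'$, or if $a$ fulfils H\"ormander's twisted diagonal condition
$|\eta|\le C(1+|\xi+\eta|)$ on $\supp\hat a$, then $\Xi_\varepsilon$ is even empty
for small $\varepsilon$.

The real zero set of a polynomial or of a trigonometric polynomial equals its
hull, since $\cF C_0^\infty$ is invariant under multiplication by such
functions. By analyticity, a set of positive measure has hull $\Rn$, and for
$n\ge2$ the hull of a spherical cap is the whole sphere. On the line there is a
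complete description. It uses the theorem of A.~Beurling and P.~Malliavin
\cite{BM67}: for a locally finite $F\subset\R$, the supremum of the $T$ for which
$(e^{\im x\zeta})_{\zeta\in F}$ is complete in $L_2(-T,T)$ is $\pi$ times the
(exterior) Beurling--Malliavin density of $F$.

\begin{cor}\label{BM-cor}
For a closed set $F\subset\Rn$ and $d\in\R$ the following are equivalent:
\begin{enumerate}
\item \eqref{rule-eq} holds for all $a\in S^d_{1,1}$ and $u\in D(A)$ with
$Au\in\cS'$ and $\overline\Xi=F$;
\item $\hull(F)=F$.
\end{enumerate}
For $n=1$ one has $\hull(F)=F$ if $F$ is locally finite with finite
Beurling--Malliavin density, and $\hull(F)=\R$ in all other cases.
\end{cor}
\begin{proof}
The equivalence is contained in Theorem~\ref{hull-thm}. Let $n=1$. If no
$\varphi\ne0$ in $C_0^\infty$ has $\hat\varphi=0$ on $F$, then $\hull(F)=\R$.
Suppose that such a $\varphi$ exists, and let $k\ge0$ be the order of the zero of
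$\hat\varphi$ at a given $\zeta_0\notin F$. By the Paley--Wiener theorem
$(\zeta-\zeta_0)^{-k}\hat\varphi(\zeta)$ is in $\cF C_0^\infty$. It vanishes on
$F$ but not at $\zeta_0$, so $\hull(F)=F$.

By mollification, $\varphi$ exists if and only if the exponentials with
frequencies in $F$ are incomplete in some $L_2(-T,T)$. This forces $F$ to be
locally finite, and is then equivalent to finiteness of the density.
\end{proof}

\begin{rem}
No finite amount of Sobolev continuity rescues the conjecture. For
$l\in\mathbb N$ the operator $(\theta\cdot D)^la_\theta(x,D)$ has the symbol
\eqref{ching-eq} with $d$ replaced by $d+l$ and $\chi$ by
$(\theta\cdot\eta-1)^l\chi(\eta)$. So it is bounded $H^{s+d+l}\to H^s$ for all
$s>-l$ by \cite[Prop.~3.1]{J08}. Its modulated versions are
$(\theta\cdot D)^lA_m$. Hence it maps the $u$ of Example~\ref{cex-exmp} to
$2^le^{2\im\theta\cdot x}$, while still $\Xi\subset[0,\theta]$. In contrast,
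boundedness for all $s\in\R$ implies continuity on $\cS'$ by \cite{J16}, and then
\eqref{rule-eq} follows from \cite[Cor.~7.6]{J08} applied to $\cF A\cF^{-1}$.
\end{rem}

\section{Growth of the approximants}\label{weight-sect}

The next question is how far \eqref{S'-cnd} can be relaxed without changing the
conclusion \eqref{rule-eq}. The negative part of the answer uses Levinson's
theorem \cite{Lev40} in the form given in \cite[Sect.~4.2]{Pol13}: a finite
complex measure $\mu$ on $\R$ is zero if $\hat\mu$ vanishes on an interval and
\begin{equation}\label{Lev-eq}
 \int_0^\infty\frac{\log|\mu|(\,]t,\infty[\,)}{1+t^2}\,dt=-\infty.
\end{equation}

\begin{thm}\label{weight-thm}
Let $\omega\ge0$ be continuous and non-decreasing on $[0,\infty[\,$.
\begin{enumerate}
\item Suppose that \eqref{nqa-cnd} holds. Let $a\in S^d_{1,1}$, $u\in D(A)$ and
$Au\in\cS'$, and assume for some modulation function that
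\begin{equation}\label{weight-cnd}
 \liminf_{m\to\infty}\ \sup_{x\in\Rn}e^{-\omega(|x|)}|\varphi*A_mu(x)|<\infty
 \quad\text{for every }\varphi\in C_0^\infty(\Rn).
\end{equation}
Then $\supp\cF(Au)\subset\overline\Xi$.
\item Suppose that \eqref{nqa-cnd} fails, and let $a=a_\theta$. For every
$f\in\cS$ and every open set $U\ne\emptyset$ there is a $u\in H^d\cap D(A)$ with
$\Xi\subset U$ and $Au=f$, such that for all modulation functions
\begin{equation}\label{wconv-eq}
 \sup_{x\in\Rn}e^{-\omega(|x|)}|A_mu(x)-f(x)|\to0 .
\end{equation}
\end{enumerate}
\end{thm}

A bounded sequence in $\cS'$ is equicontinuous, so \eqref{S'-cnd} implies
\eqref{weight-cnd} with, say, $\omega(t)=\sqrt t$.

\begin{proof}
(i) Let $\zeta_0\notin\overline\Xi$. Following Ingham, one can construct a
$v\in\cS$ with
\begin{equation}\label{v-eq}
 \int|v(y)|e^{\omega(2|y|)}\,dy<\infty,\qquad\hat v(\zeta_0)\ne0,\qquad
 \supp\hat v\cap\overline\Xi=\emptyset .
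\end{equation}
Indeed, let $n_k$ be the least integer $\ge\omega(2^{k+2}\sqrt n)$. Then
$\sum n_k2^{-k}<\infty$ by \eqref{nqa-cnd}, so the product
\[
 v_1(t)=\prod_{k\ge k_0}\Bigl(\frac{\sin(e2^{-k}t)}{e2^{-k}t}\Bigr)^{n_k}
\]
converges locally uniformly, with $|v_1|\le1=v_1(0)$. Its spectrum lies where
$|\tau|\le e\sum_{k\ge k_0}n_k2^{-k}$, a bound which tends to $0$ as
$k_0\to\infty$. For $2^k\le|t|\le2^{k+1}$, $k\ge k_0$, the $k$th factor shows that
$|v_1(t)|\le e^{-\omega(2\sqrt n|t|)}$. Hence
$|v_1(y_1)\cdots v_1(y_n)|\le ce^{-\omega(2|y|)}$. Multiplying this tensor
product by a Schwartz function with small spectrum and value $1$ at $0$, one
obtains a non-zero element of $\cS$ with arbitrarily small spectrum and the
required decay. A suitable character times this function satisfies \eqref{v-eq}.

Take $\varphi\in C_0^\infty$ with $\hat\varphi(\zeta_0)\ne0$. By
Lemma~\ref{spec-lem},
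\[
 \int v(y)\,(\varphi*A_mu)(x-y)\,dy=0\quad\text{for all $x$ and $m$}.
\]
Here $\varphi*A_mu\to\varphi*Au$ pointwise, and along a subsequence the integrand
is majorised by $c|v(y)|e^{\omega(2|x|)+\omega(2|y|)}$. Therefore
$v*(\varphi*Au)=0$. Since $Au\in\cS'$, this means that
$\hat v\hat\varphi\,\cF(Au)=0$, so $\zeta_0\notin\supp\cF(Au)$.

(ii) Let $C_\omega$ be the Banach space of continuous functions $w$ for which
$e^{-\omega(|x|)}w(x)\to0$ at infinity, with the norm in \eqref{wconv-eq}. The
subspace $X=\cF^{-1}C_0^\infty(U)$ is dense. To see this, note that a continuous
functional is given by a measure $\mu$ with $\int e^{\omega(|x|)}\,d|\mu|<\infty$.
If it annihilates $X$, then $G(\zeta)=\int e^{\im x\cdot\zeta}\,d\mu(x)$ vanishes
on $U$. For $\zeta_0\in U$ and a unit vector $\gamma$, the function
$\tau\mapsto G(\zeta_0-\tau\gamma)$ is the Fourier transform of the image
$\mu_\gamma$ of $e^{\im x\cdot\zeta_0}\mu$ under $x\mapsto x\cdot\gamma$. It
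vanishes near $0$, and $|\mu_\gamma|(\,]t,\infty[\,)\le ce^{-\omega(t)}$, so that
\eqref{Lev-eq} holds for $\mu_\gamma$. Thus $\mu_\gamma=0$ for every $\gamma$,
whence $G=0$ and $\mu=0$.

Now take $f_k\in X$ tending to $f$ in $C_\omega$, and apply Lemma~\ref{slow-lem}
with the norm $\nrm{\cdot}{2}+\nrm{\cdot}{\infty}$. Then $\sum p_j$ converges to
$f$ in $C_\omega$, while $p_j\to0$ uniformly and $\sum\nrm{p_j}{2}^2<\infty$. By
Proposition~\ref{ching-prop} the associated $u$ has the stated properties.
\end{proof}

Part (i) shows that the behaviour of $u$ on a compact set is never an obstacle:

\begin{cor}\label{far-cor}
Let $a\in S^d_{1,1}$, $u\in D(A)$ and $Au\in\cS'$. Suppose that
$\nrm{u}{s,x}\le ce^{\omega(|x|)}$ for all large $|x|$, where $s>d$ and $\omega$
is as in Theorem~\ref{weight-thm}{\rm(i)}. Then \eqref{rule-eq} holds. In
particular it does so if $u$ has compact support.
\end{cor}
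\begin{proof}
Summation of \eqref{point-eq} gives $|A_mu(x)|\le c(e^{\omega(|x|)}+\ang x^N)$
outside a fixed ball, uniformly in $m$. As $\varphi*A_mu$ converges locally
uniformly, \eqref{weight-cnd} holds with $\omega(2t)+\sqrt t$ in place of
$\omega(t)$.
\end{proof}

In the other direction, the range of Ching's operator is as large as it can be:

\begin{cor}
For every open set $U\ne\emptyset$ and every $f\in\cD'(\Rn)$ there is a
$u\in H^d$ in the domain of $a_\theta(x,D)$ such that $\Xi\subset U$ and
$a_\theta(x,D)u=f$.
\end{cor}
\begin{proof}
Take $g_k\in C_0^\infty$ tending to $f$ in $\cD'$. By the density shown above, for
$\omega(t)=t$, there are $f_k\in\cF^{-1}C_0^\infty(U)$ with $|f_k-g_k|\le1/k$ on
$B(0,k)$. Then $f_k\to f$ in $\cD'$, and Lemma~\ref{slow-lem} and
Proposition~\ref{ching-prop} apply as before.
\end{proof}

\begin{rem}
The space $H^d$ is the borderline for these examples. If $u\in H^s$ with $s>d$,
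the estimates in \cite[Sect.~9.1]{J08} show that $A_mu$ is bounded in $L_2$, since
the symbols in \eqref{Am-eq} are bounded in $S^d_{1,1}$. Then
\eqref{weight-cnd} holds with $\omega=0$.
\end{rem}

\section{Arguments of exponential growth}\label{exp-sect}

\subsection{Hulls defined by two constants}
For $\kappa>0$ let $T_\kappa$ be the tube
$\{\,\zeta\in\C^n\mid|\Im\zeta|<\kappa\,\}$. For $0<\lambda<1$ and $F\subset\Rn$,
define $\hull_{\kappa,\lambda}(F)$ as the set of $\zeta\in\Rn$ such that
\begin{equation}\label{two-eq}
 |g(\zeta)|\le\bigl(\sup_F|g|\bigr)^\lambda\bigl(\sup_{T_\kappa}|g|\bigr)^{1-\lambda}
\end{equation}
for every bounded holomorphic function $g$ on $T_\kappa$; the supremum over the
empty set is $0$. This set is closed, it increases with $F$, it commutes with
translations, and
\begin{equation}
 \overline F\subset\hull_{\kappa,\lambda}(F)\subset\hull(F).
\end{equation}
Unlike $\hull(F)$, it stays within a fixed distance of $F$:

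\begin{prop}\label{radius-prop}
Let $\delta_*=\frac{2\kappa}\pi\log\cot\frac{\pi\lambda}4$ and
$F_\delta=\{\,\zeta\in\Rn\mid|\zeta|\ge\delta\,\}$ for $\delta>0$. Then
$0\in\hull_{\kappa,\lambda}(F_\delta)$ if and only if $\delta\le\delta_*$.
Consequently $\dist(\zeta,F)\le\delta_*$ for every $F$ and all
$\zeta\in\hull_{\kappa,\lambda}(F)$.
\end{prop}
\begin{proof}
Set $b=\pi/(2\kappa)$, and with $\zeta\cdot\zeta=\sum\zeta_j^2$ consider the
entire function
\[
 Q(\zeta)=\frac{\cosh(b\sqrt{\zeta\cdot\zeta})}{\cosh(b\delta)}.
\]
Since
$2(\Im\sqrt{\zeta\cdot\zeta})^2=|\zeta\cdot\zeta|-\Re(\zeta\cdot\zeta)
\le2|\Im\zeta|^2$, one has $\Re Q>0$ on $T_\kappa$. Moreover $Q\ge1$ on
$F_\delta$, and $Q(0)=\cos Z_0$ for a unique $Z_0\in\,]0,\pi/2[\,$. From the
identity $\cosh(b\delta_*)=1/\sin(\pi\lambda/2)$ it follows that
\begin{equation}\label{Z0-eq}
 \delta\le\delta_*\iff Z_0\le(1-\lambda)\pi/2 .
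\end{equation}

The cosine maps the strip $|\Re Z|<\pi/2$ onto the right half-plane, and it
identifies $Z$ with $-Z$ and with no other point. So for $k\in\mathbb N$ there is
a holomorphic function $E_k$ on that half-plane with $E_k(\cos Z)=\cosh(kZ)$.
It satisfies $|E_k|\le\cosh(k\pi/2)$, and $|E_k|\le1$ on $[1,\infty[\,$, where
$Z$ is imaginary. If $0\in\hull_{\kappa,\lambda}(F_\delta)$, then \eqref{two-eq}
for $g=E_k\circ Q$ gives $\cosh(kZ_0)\le\cosh(k\pi/2)^{1-\lambda}$. Letting
$k\to\infty$ one obtains $\delta\le\delta_*$ from \eqref{Z0-eq}.

Conversely let $\delta\le\delta_*$, and let $g$ be holomorphic with $|g|\le1$ on
$T_\kappa$ and $|g|\le r$ on $F_\delta$, $0<r\le1$. For $z\in\C$ with
$|\Im z|<\kappa$ put
\[
 W(z)=1-\tfrac2\pi|\Re Z|,\quad\text{where}\quad
 \cos Z=Q(z,0,\dots,0),\quad|\Re Z|<\pi/2 .
\]
This function is bounded and continuous. It equals $1$ on the two slits where $z$
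is real and $|z|\ge\delta$, and it is harmonic in the rest of the strip, because
$Q\notin[1,\infty[\,$ there. It tends to $0$ at each point of the lines
$|\Im z|=\kappa$, as $\cos\Re Z\le\Re Q\to0$. Thus
$\log|g(z,0,\dots,0)|-W(z)\log r$ is subharmonic and bounded above in the slit
strip, with upper limit $\le0$ at every finite boundary point. By the
Phragm\'en--Lindel\"of principle it is $\le0$. Since $W(0)\ge\lambda$ by
\eqref{Z0-eq}, this gives $|g(0)|\le r^\lambda$, as required.

Finally, if $\dist(\zeta,F)>\delta_*$, then $F\subset\zeta+F_\delta$ for some
$\delta>\delta_*$, so $\zeta\notin\hull_{\kappa,\lambda}(F)$.
\end{proof}

\subsection{The sharp rule}
Of the two conditions in the next theorem, the first is by
Lemma~\ref{point-lem} fulfilled by any given $u\in\cS'$ when $s_0$ is
sufficiently negative.

\begin{thm}\label{exp-thm}
Let $\kappa>0$ and $s_0<d<s_1$, and set $\lambda=(s_1-d)/(s_1-s_0)$. Let
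$a\in S^d_{1,1}(\Rn\times\Rn)$, and suppose that $u\in\cS'$ for some $N$ satisfies
\begin{equation}\label{exp-cnd}
 \nrm{u}{s_0,x}\le c\ang x^N,\qquad\nrm{u}{s_1,x}\le ce^{\kappa|x|},
 \qquad x\in\Rn.
\end{equation}
Then $u\in D(A)$, and if $Au\in\cS'$,
\begin{equation}\label{exp-eq}
 \supp\cF(Au)\subset\hull_{\kappa,\lambda}(\Xi)\subset
 \Bigl\{\,\zeta\Bigm|\dist(\zeta,\Xi)\le
 \frac{2\kappa}\pi\log\cot\frac{\pi\lambda}4\,\Bigr\}.
\end{equation}
Conversely, when $a=a_\theta$ there is for every closed set $F\subset\Rn$ a $u$
satisfying \eqref{exp-cnd} with $N=0$ such that $Au$ is bounded and continuous,
$\overline\Xi=F$ and $\supp\cF(Au)=\hull_{\kappa,\lambda}(F)$. In particular the
distance in \eqref{exp-eq} is attained.
\end{thm}
\begin{proof}
Set $q=2^{s_1-s_0}>1$, so that $2^{d-s_0}=q^{1-\lambda}$ and
$2^{d-s_1}=q^{-\lambda}$. For $y\in\Rn$ let
$e_y(\zeta)=e^{\im y\cdot\zeta-\zeta\cdot\zeta}$.

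\emph{Step 1: the rate of approximation.}
One may assume that $N$ is an integer, and so large that Lemma~\ref{point-lem}
applies. Using the lemma with $s=s_0$ and $s=s_1$ one gets
\begin{equation}
 |B_mu(x)|\le c\min\bigl(q^{m(1-\lambda)}\ang x^N,\ q^{-m\lambda}e^{\kappa|x|}\bigr).
\end{equation}
By the second bound, $f_m=A_mu$ converges locally uniformly to a limit $f$ that
does not depend on $\psi$. So $u\in D(A)$ and $Au=f$. Sum the first bound over
$m$, and also the geometric mean of the two with weights $\varepsilon$ and
$1-\varepsilon$, where $0<\varepsilon<\lambda$. This gives
\begin{equation}\label{rate-eq}
 |f_m(x)|\le cq^{m(1-\lambda)}\ang x^N,\qquad
 |f(x)-f_m(x)|\le cq^{-m(\lambda-\varepsilon)}\ang x^Ne^{(1-\varepsilon)\kappa|x|}.
\end{equation}

\emph{Step 2: an estimate of moments.}
Suppose $f\in\cS'$, and let $g$ be holomorphic on $T_\kappa$ with $|g|\le1$. Then
$G(\zeta)=g(\zeta)\overline{g(\bar\zeta)}$ has the same properties. On $\Rn$ it
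equals $|g|^2$, and all its derivatives are bounded there by Cauchy's
inequalities. For the first inclusion in \eqref{exp-eq} it suffices to show that
\begin{equation}\label{goal-eq}
 \sup_\Xi G<r<1\implies G\le r^\lambda\quad\text{on }\supp\hat f .
\end{equation}
Fix such an $r$ and a point $y\in\Rn$, and let $v_k=G^ke_y\in\cS(\Rn)$, $k\ge1$.
Moving the integration to $\Im\zeta=-\kappa'x/|x|$ and letting
$\kappa'\nearrow\kappa$, one finds $|\hat v_k(x)|\le ce^{-\kappa|x|}$ with $c$
independent of $k$. By \eqref{rate-eq} the function $(f-f_m)\hat v_k$ is
integrable. Its integral equals $\dual{f-f_m}{\hat v_k}$, because
$\rho(\cdot/R)\hat v_k\to\hat v_k$ in $\cS$ as $R\to\infty$. Hence
\begin{equation}
 |\dual{\hat f-\hat f_m}{v_k}|\le cq^{-m(\lambda-\varepsilon)}.
\end{equation}

Next take $\sigma\in C_0^\infty(\,]-r,r[\,)$ equal to $1$ near $[0,\sup_\Xi G]$.
Then $\sigma\circ G=1$ in a neighbourhood of $\overline\Xi$, and this set contains
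$\supp\hat f_m$. With $M=N+n+1$, the derivatives of order $\le M$ of
$\sigma(t)t^k$ are $O(k^Mr^k)$. So \eqref{order-eq} and \eqref{rate-eq} yield
\begin{equation}
 |\dual{\hat f_m}{v_k}|=|\dual{\hat f_m}{(\sigma\circ G)G^ke_y}|
 \le cq^{m(1-\lambda)}k^Mr^k .
\end{equation}
Choosing $m$ so that $q^m\le r^{-k}<q^{m+1}$, one arrives at
\begin{equation}\label{moment-eq}
 |\dual{\hat f}{G^ke_y}|\le ck^Mr^{k(\lambda-\varepsilon)},\qquad k\ge1.
\end{equation}

\emph{Step 3: from moments to supports.}
As $G(\Rn)\subset[0,1]$, a distribution $\mu\in\cE'(\R)$ is defined by
$\dual\mu\varphi=\dual{\hat f}{(\varphi\circ G)e_y}$ for
$\varphi\in C^\infty(\R)$. By \eqref{moment-eq} the entire function
$\hat\mu(z)=\sum_k(-\im z)^k\dual{\mu}{t^k}/k!$ has exponential type at most
$r^{\lambda-\varepsilon}$ for every $\varepsilon$, hence at most $r^\lambda$. It
grows polynomially on $\R$, so the theorems of Phragm\'en--Lindel\"of and
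Paley--Wiener--Schwartz give $\supp\mu\subset[-r^\lambda,r^\lambda]$.

When $\supp\varphi\subset\,]r^\lambda,\infty[\,$, it follows that
$\dual{(\varphi\circ G)\hat f}{e_y}=0$. Since $y$ is arbitrary, this says that the
inverse Fourier transform of $e^{-|\zeta|^2}(\varphi\circ G)\hat f$ is zero. Thus
$(\varphi\circ G)\hat f=0$ for all such $\varphi$, which proves \eqref{goal-eq}.
The second inclusion in \eqref{exp-eq} follows from
Proposition~\ref{radius-prop}.

\emph{Step 4: the converse.}
Again one may assume $F\ne\emptyset$. Let $H=\hull_{\kappa,\lambda}(F)$, and choose
a positive measure $\nu$ with support $H$ and $\int e^{|\zeta|^2}\,d\nu=1$. On the
span $V$ of the functions $e_x$, $x\in\Rn$, consider the functional
$\Lambda(g)=\int g(\zeta)e^{|\zeta|^2}\,d\nu(\zeta)$. Then
$\Lambda(e_x)=f(x):=\int e^{\im x\cdot\zeta}\,d\nu(\zeta)$. By \eqref{two-eq} and
the inequality between the geometric and arithmetic means, for every $j$,
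\[
 |\Lambda(g)|\le q^{j(1-\lambda)}\sup_F|g|+q^{-j\lambda}\sup_{T_\kappa}|g|,
 \qquad g\in V.
\]
Embed $V$ by $g\mapsto(g|_F,g)$ in the product of the space of continuous
functions on $F$ vanishing at infinity and $V$ itself, normed by the right-hand
side. The theorems of Hahn--Banach and Riesz then give a measure $\mu_j$ on $F$,
of total variation at most $q^{j(1-\lambda)}$, such that
\[
 \Bigl|\Lambda(g)-\int g\,d\mu_j\Bigr|\le q^{-j\lambda}\sup_{T_\kappa}|g|,
 \qquad g\in V.
\]
Let $P_j(x)=\int_{|\zeta|\le j}e_x(\zeta)\,d\mu_j(\zeta)$. Its spectrum lies in
$F\cap\{|\zeta|\le j\}$, and $|P_j|\le q^{j(1-\lambda)}$. Since
$|e_x|\le e^{\kappa^2+\kappa|x|}$ on $T_\kappa$,
\[
 |f(x)-P_j(x)|\le q^{-j\lambda}e^{\kappa^2+\kappa|x|}+q^{j(1-\lambda)}e^{-j^2}
 \le cq^{-j\lambda}e^{\kappa|x|}.
\]
Hence $p_6=P_6$ and $p_j=P_j-P_{j-1}$, $j>6$, form an admissible sequence with
$\sum p_j=f$ locally uniformly, and
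\[
 |p_j(x)|\le c\min\bigl(2^{j(d-s_0)},\ 2^{j(d-s_1)}e^{\kappa|x|}\bigr).
\]
These bounds survive the change made in Lemma~\ref{exact-lem}, which gives
$\overline\Xi=F$ and $\supp\cF(Au)=H$. Proposition~\ref{ching-prop}(iii), used
twice, shows that \eqref{exp-cnd} holds with $N=0$. For $F=F_{\delta_*}$ the
spectrum of $Au$ contains $0$ by Proposition~\ref{radius-prop}, and
$\dist(0,\Xi)=\delta_*$.
\end{proof}

The distance in \eqref{exp-eq} tends to $0$ both for $\kappa\to0$ and for
$\lambda\to1$. This gives further cases in which the conjecture is true.

\begin{cor}\label{exp-cor}
Let $a\in S^d_{1,1}$, and let $u\in\cS'$ have one of the following properties:
\begin{enumerate}
\item for some $s>d$ one has $\nrm{u}{s,x}\le c_\kappa e^{\kappa|x|}$ for every
$\kappa>0$;
\item $u\in C^\infty$, and for some $\kappa>0$ one has
$|D^\alpha u(x)|\le c_\alpha e^{\kappa|x|}$ for every $\alpha$;
\item $\nrm{u}{s,x}$ is polynomially bounded for every $s<d$ and exponentially
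bounded for some $s>d$.
\end{enumerate}
Then $u\in D(A)$, and $\supp\cF(Au)\subset\overline\Xi$ whenever $Au\in\cS'$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{exp-thm}. In case (i) let $\kappa\to0$ with $s_0$, $s_1$
fixed. In case (ii) let $s_1\to\infty$, and in case (iii) let $s_0\to d$; both
make $\lambda\to1$ with $\kappa$ fixed.
\end{proof}

\begin{rem}
Case (i) allows growth like $\exp(|x|/\log(2+|x|))$, for which \eqref{nqa-cnd}
fails. So the critical growth is exponential when it is measured on $u$, whereas
it is given by \eqref{nqa-cnd} when it is measured on the $A_mu$. By the converse
part of Theorem~\ref{exp-thm}, a single $\kappa>0$ does not suffice in (i), however
small it is. In (ii) one cannot let $\kappa$ depend on $\alpha$, as
Example~\ref{cex-exmp} shows.
\end{rem}

\end{document}
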